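# Liquid–Gas Coexistence in the Active Ising Model: Interfaces, Binodals and Traveling Bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact hydrodynamic equations of the active Ising lattice gas, in which particles of two types drift in opposite directions and align with one another. Simulations show that this system flocks through a liquid–gas transition, with bands of ordered liquid moving through a disordered gas. We prove that such bands exist at every temperature and every propulsion speed. Our first result produces two monotone interfaces, one for each edge of a band, that travel at the same speed and join the same two phases. We show that the coexisting densities strictly enclose the spinodal interval, and that the interfaces outrun the particles. We then construct phase-separated bands on all large rings, for every mean density between the coexisting densities, and show that they obey the lever rule. Finally, we obtain scaling laws for weak and strong propulsion. The proofs eliminate the density through an exponential kernel. This turns the traveling wave problem into a non-local bistable equation with a comparison principle.

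## 1 Introduction

Self-propelled particles that align with their neighbors can begin to move together [V+95]. Near the onset of this motion they do not stay uniformly spread: dense ordered bands travel through a dilute disordered background [GC04]. Solon and Tailleur [ST13, ST15] explained the bands as coexistence between a polar liquid and a gas, and introduced the *active Ising model* as a minimal example.

Kourbane-Houssene, Erignoux, Bodineau and Tailleur [KEBT18] found a version of this model whose hydrodynamic limit can be computed exactly (see also [Eri21]). The density $\rho$ and magnetization $m$ satisfy
$$
\begin{aligned}
\partial_t\rho&=D\partial_x^2\rho-\lambda\partial_xm,\\
\partial_tm&=D\partial_x^2m-\lambda\partial_x\rho+2e^{-\beta+(\cosh\beta-1)\rho}\big(\rho\sinh(m\sinh\beta)-m\cosh(m\sinh\beta)\big).
\end{aligned}\tag{1.1}
$$
Here $D>0$ is the diffusivity, $\lambda>0$ the propulsion speed and $\beta>0$ the inverse temperature. They showed that all homogeneous states are linearly unstable between two *spinodal* densities $\rho_s^g<\rho_s^\ell$. In simulations they found bands of liquid of density $\rho_\ell$ moving through gas of density $\rho_g$, where these *binodal* densities satisfy
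$$
\rho_g<\rho_s^g<\rho_s^\ell<\rho_\ell.\tag{1.2}
$$
To our knowledge, neither the existence of these bands nor (1.2) has been proved for any value of the parameters. In this article we prove both for all $D,\lambda,\beta>0$.

### 1.1 Related work

Most of the analysis of flocking bands concerns equations with no diffusion in the density [BDG09, C+14, S+15]. The density of a traveling wave is then an affine function of its magnetization, and the profile solves a planar equation. Caussin et al. [C+14] and Solon et al. [S+15] used this reduction to classify periodic, solitary and phase-separated waves. They identified phase separation with a heteroclinic cycle, which is explicit for a simplified cubic model.

With density diffusion the reduction is no longer available. For an approximate description of the active Ising model, [ST15, S+15] give perturbative and numerical constructions. In [ST15] the density is eliminated through a series in the derivatives of $m$, which is the formal expansion of the convolution used below. Freistühler and Fuhrmann [FF18] treat the linear part of (1.1) with a different alignment term, for which the disordered state is unstable. They derive the three-dimensional profile equation and prove that single fronts exist for small diffusion.

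Several of our tools are classical. The equivalence between an exponential kernel and an auxiliary differential equation is used in [BN26] to make the wave equation of a two-type jump model local; we use it in the other direction. Comparison methods for bistable fronts go back to [FM77] and, for non-local equations, to [Che97]. We also use the sliding method [BeN91], and we construct orbits near a heteroclinic cycle in the manner of [Shi67, Den89, Lin90].

### 1.2 Interfaces and Binodals

A wide band has a back and a front. They must share the speed $c$ and the gas density $g$, so there are two conditions on two unknowns. We solve them in three steps.

- *Non-local formulation:* After the density is eliminated, $m$ solves a scalar bistable equation whose non-local term is order preserving.
- *Shooting:* This ordering gives a continuous threshold in $g$ for each of the two interfaces.
- *Crossing:* The two thresholds are in opposite orders for small and large $c$, and they can meet only at a true coexistence state.

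The outcome is Theorem 3.1, which includes (1.2).

### 1.3 Traveling Bands

In Theorem 3.4 we join the two interfaces to obtain exact periodic and solitary waves.

**Qualitative phenomena.** The results have the following consequences.

- Bands move faster than the particles. As $\lambda\to0$, their speed is of order $\sqrt\lambda$.
- Changing the mean density changes the width of a band but, in the limit of a large ring, not its height or its speed.
- On either side of the spinodal interval, a band and a linearly stable homogeneous state exist at the same mean density.
- As $\lambda\to\infty$, the liquid density is asymptotic to $(\log\lambda)/(e^\beta-1)$.

### 1.4 Future work

We prove that there are finitely many coexistence states, but not that there is only one. Theorems 3.1(b) and 3.2 apply to all of them. We also do not address the dynamical stability of the bands, or their lifetime in the particle system.

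## 2 Problem Setup

The particles live on a lattice of mesh $1/N$ and hop to each neighbor at rate $DN^2$. A particle of type $\pm$ makes additional jumps in direction $\pm$ at rate $\lambda N$. It changes type at rate $e^{\mp\beta(n^+-n^-)}$, where $n^\pm$ count the particles on its site. Our results concern the limit equations (1.1).

Multiply $\rho$ and $m$ by $\sinh\beta$, time by $2e^{-\beta}$, and space by $(2e^{-\beta}/D)^{1/2}$. Keeping the same letters, we obtain
$$
\partial_t\rho=\partial_x^2\rho-v\partial_xm,\qquad
\partial_tm=\partial_x^2m-v\partial_x\rho+f(\rho,m),\tag{2.1}
$$
where
$$
f(\rho,m)=e^{\kappa\rho}(\rho\sinh m-m\cosh m),\qquad v=\frac{\lambda e^{\beta/2}}{\sqrt{2D}},\qquad \kappa=\tanh\frac\beta2\in(0,1).
$$
We use these variables from now on. Put
$$
h(m)=m\coth m,\qquad A(m)=e^{\kappa h(m)}\sinh m,\qquad \Phi(s)=se^{\kappa s},
$$
so that $f=A(m)\,\Phi(\rho-h(m))$.

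The function $h$ is even, analytic and strictly convex, with $h(0)=1$. On $(0,\infty)$ we have $0<h(m)-m<1$, and $h'$ increases from $0$ to $1$. The expansion $h(m)=1+\sum_{j\ge1}2m^2/(m^2+\pi^2j^2)$ gives, term by term,
$$
h'(m)\le \tfrac23m,\qquad h(m)-1\ge\tfrac12mh'(m)\qquad(m\ge0).\tag{2.2}
$$

The homogeneous states are the gases $(\rho,0)$ and the liquids $(h(a),\pm a)$ with $a>0$. Let $m_s$ be the positive root of
$$
A(m)h'(m)=v^2\big(h'(m)^{-2}-1\big).\tag{2.3}
$$
It is unique, because the left side increases from $0$ to $\infty$ and the right side decreases from $\infty$ to $0$. The spinodals are $\rho_s^g=1$ and $\rho_s^\ell=h(m_s)$; see Lemma 4.10.

**Definition 2.1.** A *traveling wave* of speed $c$ is a $C^2$ function $U=(\rho,m)$ on $\mathbb R$ such that $|m|\le\rho$ and $U(x-ct)$ solves (2.1).

**Definition 2.2.** A *coexistence state* is a quadruple $(c,\rho_g,\rho_\ell,m_\ell)$, with $\rho_g<\rho_\ell$ and $m_\ell>0$, for which there are two traveling waves of speed $c$, each with $U'(\pm\infty)=0$:

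1. a *back* $U^\uparrow$, with $m'>0$, going from $(\rho_g,0)$ at $-\infty$ to $(\rho_\ell,m_\ell)$ at $+\infty$;
2. a *front* $U^\downarrow$, with $m'<0$, going from $(\rho_\ell,m_\ell)$ at $-\infty$ to $(\rho_g,0)$ at $+\infty$.

## 3 Main Results

### 3.1 Coexistence States

**Theorem 3.1.** *Let $v>0$ and $\kappa\in(0,1)$.*

*(a) The set of coexistence states is non-empty and finite.*

*(b) Every coexistence state satisfies*
$$
0<\rho_g<\rho_s^g<\rho_s^\ell<\rho_\ell,\qquad c=\frac{vm_\ell}{\rho_\ell-\rho_g},\qquad v^2<c^2<v^2+\frac vcA(m_\ell).
$$
*Its back and front are unique up to translation. Along each of them $\rho$ is strictly monotone and $m<\rho$.*

**Theorem 3.2.** *Fix $\kappa$. The following hold uniformly over coexistence states.*

*(a) As $v\to0$, we have $c\asymp\sqrt v$, $m_\ell\asymp\sqrt v$ and $\rho_\ell-\rho_g\asymp v$.*

*(b) As $v\to\infty$,*
$$
\rho_\ell=\frac{\log v}{1+\kappa}+O(\log\log v),\qquad \rho_g=O\Big(\frac{\log v}{v}\Big),\qquad c=v+O(1).
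$$

**Remark 3.3.** In the variables of (1.1), the inequality $c>v$ says that the interfaces move faster than $\lambda$. Since $(1+\kappa)\sinh\beta=e^\beta-1$, Theorem 3.2(b) gives the logarithmic law stated in Section 1.3.

#### 3.1.1 Proof Outline and Challenges

The profile equation is three-dimensional, so planar phase portraits are not available. There is also no small parameter. We replace the phase portrait by two identities that hold along monotone orbits (Lemma 4.2) and by a comparison principle (Lemma 4.5).

The main difficulty is that, at a given speed, an interface may fail to exist for every gas density. Its threshold then lies on the boundary of the parameter range. Proposition 4.8 shows that the two thresholds never meet on that boundary.

### 3.2 Traveling Bands

**Theorem 3.4.** *Let $v>0$ and $\kappa\in(0,1)$. There is a coexistence state $(c,\rho_g,\rho_\ell,m_\ell)$, with suitably translated interfaces $U^\uparrow$ and $U^\downarrow$, for which the following hold.*

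*(a) Let $\bar\rho\in(\rho_g,\rho_\ell)$. For every sufficiently large $L$ there is an $L$-periodic traveling wave $U_L$ with mean density $\bar\rho$ and speed $c_L$. There are also $x_L\in(0,L)$ such that, as $L\to\infty$,*
$$
c_L\to c,\qquad \frac{x_L}L\to\frac{\bar\rho-\rho_g}{\rho_\ell-\rho_g},
$$
$$
\sup_{(x_L-L)/2\le z\le x_L/2}|U_L(z)-U^\uparrow(z)|+\sup_{x_L/2\le z\le(x_L+L)/2}|U_L(z)-U^\downarrow(z-x_L)|\to0.
$$

*(b) For every sufficiently large $R$ there is a traveling wave $W_R$ that tends to one and the same gas state at $\pm\infty$. As $R\to\infty$, its speed tends to $c$ and*
$$
\sup_{z\le R/2}|W_R(z)-U^\uparrow(z)|+\sup_{z\ge R/2}|W_R(z)-U^\downarrow(z-R)|\to0.
$$

**Remark 3.5.** The limit of $x_L/L$ is the lever rule. By Theorem 3.1(b), part (a) covers the whole spinodal interval. It also covers the non-empty intervals $(\rho_g,\rho_s^g)$ and $(\rho_s^\ell,\rho_\ell)$, where a linearly stable homogeneous state of the same mass exists.

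#### 3.2.1 Proof Outline and Challenges

We prescribe the lengths of the two plateaus and adjust $c$ and $g$ so that the orbit closes up. We do not know that the two threshold curves cross transversally, so we use the Brouwer degree in place of the implicit function theorem. A sliding argument shows that both curves are analytic near a crossing. This gives an isolated crossing of non-zero degree.

## 4 Interfaces

### 4.1 A Non-Local Formulation of the Traveling Wave Equation

In the physical region $|m|\le\rho$ we have $\rho-h(m)\ge-1$. We may therefore redefine $\Phi$ on $(-\infty,-1)$ as its tangent line at $-1$. Since $\kappa<1$, the new $\Phi$ is $C^1$ and convex, with $\Phi'>0$. The new $f$ is $C^1$, is unchanged in the physical region, and is analytic where $|m|<\rho$.

**Lemma 4.1.** *For $m>0$, the function $f(\cdot,m)$ is convex, has the sign of $\rho-h(m)$, and satisfies $f_\rho>0$. If $0\le m\le a$ and $\rho\le h(a)$, then $f_\rho(\rho,m)\le A(a)$.*

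*Proof.* The first statement follows from the properties of $\Phi$. By convexity,
$$
f_\rho(\rho,m)\le f_\rho(h(a),m)=e^{\kappa h(a)}\big[(1+\kappa h(a))\sinh m-\kappa m\cosh m\big].
$$
The derivative of the bracket in $m$ is $\cosh m\,[1-\kappa+\kappa(h(a)-m\tanh m)]$, which is positive on $[0,a]$. At $m=a$ the bracket equals $\sinh a$. ∎

Let $c>0$ and $k=v/c$. For a wave of speed $c$, the first equation of (2.1) integrates to $\rho'=vm-c(\rho-g)$ with a constant $g$. Writing $\rho=g+kw$, the wave equations become
$$
w'=c(m-w),\qquad m''+cm'+v^2(w-m)+f(g+kw,m)=0.\tag{4.1}
$$
If $w$ is bounded at $-\infty$, then $w=K*m$, where $K(z)=ce^{-cz}\mathbf 1_{\{z>0\}}$. Thus
$$
m''+cm'+v^2(K*m-m)+f(g+k\,K*m,\,m)=0.
$$
For $m>0$, the left side is increasing in $K*m$. The comparison arguments below rest on this fact.

We regard (4.1) as a flow in $(w,m,m')\in\mathbb R^3$. Define
$$
f_0(m)=f(g+km,m),\qquad V(a)=\int_0^af_0(m)\,dm.
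$$
The equilibria are the points $E_a=(a,a,0)$ with $f_0(a)=0$.

A *monotone arc* of sign $\varepsilon=\pm1$ is a bounded solution on an interval $(-\infty,T)$, $T\le\infty$, that starts at an equilibrium $E_{m_0}$ and satisfies $m>0$ and $y:=\varepsilon m'>0$. Put $u=\varepsilon(m-w)$. Then
$$
u'=y-cu,\qquad y'=-cy+v^2u-\varepsilon f(g+kw,m)=-cy+(v^2+kb)u-\varepsilon f_0(m),\tag{4.2}
$$
where $b=b(z)>0$ is the mean of $f_\rho(\cdot,m)$ between $g+kw$ and $g+km$. The first equation gives $u>0$, also at $z=T$ when $T$ is finite. Hence $w$ is strictly monotone and lies between $m_0$ and $m$. From (4.2) we get
$$
(y+cu)'=(v^2+kb-c^2)u-\varepsilon f_0(m).\tag{4.3}
$$

**Lemma 4.2.** *Consider a monotone arc, and let $m_1=m(T-)$.*

*(a) If $T<\infty$ and $y(T)=0$, then $y'(T)<0$ and $\varepsilon f_0(m_1)>0$.*

*(b) If $T=\infty$, the arc converges to the equilibrium $E_{m_1}$. If moreover $m_1>0$ and $\varepsilon f_0(m(z))\le0$ for large $z$, then $c^2-v^2\ge kA(m_1)$.*

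*(c) If $b\le b^*$ along the arc, then*
$$
V(m_1)-V(m_0)<(v^2+kb^*-c^2)\int_{-\infty}^Tuy\,dz,\qquad 0<\int_{-\infty}^Tuy\,dz\le\tfrac12(m_1-m_0)^2.
$$

*Proof.* (a) Clearly $y'(T)\le0$, so $\varepsilon f_0(m_1)>0$ by (4.2). If $y'(T)=0$, differentiating (4.2) gives $y''(T)=-c(v^2+kf_\rho)u<0$. Then $y<0$ just before $T$, which is impossible.

(b) The function $y$ is integrable with bounded derivative, so $y\to0$. Then $u\to0$, and the limit of the arc is an equilibrium. If $m_1>0$, then $b\to A(m_1)$. If $c^2-v^2<kA(m_1)$, then by (4.3) the positive function $y+cu$ is eventually increasing. This contradicts $y+cu\to0$.

(c) Multiply the equation for $y$ by $y$ and integrate:
$$
0\le\tfrac12y(T-)^2=-c\int y^2+\int(v^2+kb)uy-\big(V(m_1)-V(m_0)\big).
$$
Since $y=u'+cu$,
$$
\int y^2-c\int uy=\int (u')^2+\tfrac c2u(T-)^2>0.
$$
This gives the first inequality. The last one follows from $u\le|m-m_0|$ and $y\,dz=|dm|$. ∎

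### 4.2 Equilibria and Linearization

For $c>v$, define $\ell_*$ by $h'(\ell_*)=k$, and let
$$
g_*=g_*(c)=h(\ell_*)-k\ell_*=\min_m\,(h(m)-km)\in(0,1).
$$
We work in the parameter set $\mathcal P=\{(c,g):c>v,\ g_*<g<1\}$.

In $\mathcal P$, the equation $h(m)=g+km$ has two roots $0<n<\ell_*<\ell$, with $h'(n)<k<h'(\ell)$. As $g$ increases, $n$ decreases and $\ell$ increases. The function $f_0$ is negative on $(0,n)$ and positive on $(n,\ell)$.

The characteristic polynomial at $E_a$ is
$$
P(\sigma)=\sigma\big((\sigma+c)^2-v^2\big)+f_m(\sigma+c)+vf_\rho
=\sigma^3+2c\sigma^2+(c^2-v^2+f_m)\sigma+cf_0'(a).\tag{4.4}
$$
At $E_0$ we have $f_\rho=0$ and $f_m=-(1-g)e^{\kappa g}$. At $E_a$ with $a>0$ we have $f_\rho=A(a)$ and $f_m=-A(a)h'(a)$.

**Lemma 4.3.** *At $E_\ell$, and at $E_0$ for every $g\in(0,1)$, the eigenvalues are real and satisfy*
$$
\sigma_{ss}<-c<-\sigma_s<0<\sigma_u.
$$
*The eigenvector for $\sigma$ is $(c/(\sigma+c),1,\sigma)$. At $E_0$, both $\sigma_s$ and $\sigma_u$ are strictly decreasing in $g$.*

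*Proof.* We have $P(-c)=cv^2+vf_\rho>0$ and $P(0)=cf_0'(a)<0$, which locates the roots. The eigenvector is read off from (4.1). At $E_0$, $P(\sigma)$ is strictly increasing in $g\in(0,1)$ for every $\sigma>-c$. The interval $(-\sigma_s,\sigma_u)$ on which $P<0$ therefore shrinks at both ends. ∎

### 4.3 Shooting and Comparison

Let $(c,g)\in\mathcal P$. The *rising orbit* is the branch of the unstable manifold of $E_0$ on which $m$ initially increases; its *target* is $\ell$. The *falling orbit* is the branch of the unstable manifold of $E_\ell$ on which $m$ initially decreases; its target is $0$.

We follow each orbit for as long as $y>0$ and $0<m<\ell$. This part is bounded, by (4.2), and so is a monotone arc. By Lemma 4.2, exactly one of the following occurs:

- the orbit is *long*: it reaches its target at a finite time, with $y>0$;
- the orbit is *exact*: it converges to the equilibrium at its target;
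- the orbit is *short*: either it converges to $E_n$, or $y$ vanishes at a finite time, at a value of $m$ strictly between $n$ and the target.

**Lemma 4.4.** *For either orbit, the sets of parameters at which it is long, and at which it is short, are open in $\mathcal P$.*

*Proof.* Unstable manifolds depend continuously on the parameters. A transversal crossing of the target therefore persists. So does a zero of $y$, which is simple by Lemma 4.2(a).

Suppose the arc converges to $E_n$. Lemma 4.2(b) gives $c^2-v^2\ge kf_\rho$ at $E_n$. The coefficient of $\sigma$ in (4.4) is then at least $kf_\rho+f_m=f_0'(n)>0$. By the Routh–Hurwitz criterion, $E_n$ is a sink. For nearby parameters, the orbit enters a small trapping neighborhood of this sink before coming near its target, and so is short. ∎

Along a monotone arc we can use $x=|m-m_0|$ as the independent variable:
$$
\frac{dy}{dx}=-c+\frac{v^2u-\varepsilon f(g+km-\varepsilon ku,\,m)}{y},\qquad \frac{du}{dx}=1-\frac{cu}{y}.\tag{4.5}
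$$
The first right side is increasing in $u$, and the second is strictly increasing in $y$. By Lemma 4.3, as $x\downarrow0$,
$$
y/x\to\sigma_u,\qquad u/x\to\sigma_u/(\sigma_u+c).\tag{4.6}
$$

**Lemma 4.5.** *Fix $c>v$, and let $g_*<g<\tilde g<1$.*

*(a) If the rising orbit for $\tilde g$ is not short, then the rising orbit for $g$ is long.*

*(b) If the falling orbit for $g$ is not short, then the falling orbit for $\tilde g$ is long.*

*Proof.* We mark quantities for $\tilde g$ with a tilde and compare the two arcs at equal values of $m$.

(a) By (4.6) and Lemma 4.3, $y>\tilde y$ and $u>\tilde u$ for small $m$. Suppose there is a first point where one of these inequalities fails. If $y=\tilde y$ there, then (4.5) and $g<\tilde g$ give $dy/dx>d\tilde y/dx$, which is impossible. Otherwise $y>\tilde y$ and $u=\tilde u$, which gives $du/dx>d\tilde u/dx$, also impossible. So both inequalities hold wherever both arcs are defined. Since $\tilde y>0$ on $(0,\tilde\ell)\supset(0,\ell]$, the orbit for $g$ is long.

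(b) The arc for $\tilde g$ descends at least as far as $\tilde n<\ell$. At $m=\ell$ it has $\tilde y,\tilde u>0$, whereas $y,u\to0$ as $m\uparrow\ell$. The first right side in (4.5) is now strictly increasing in $g$. The argument of (a) gives $\tilde y>y$ wherever both arcs are defined, so the orbit for $\tilde g$ is not short.

Suppose it is exact. Then $y\to0$ as $m\downarrow0$, so both orbits converge to $E_0$. Since $w,m>0$, neither approaches along the eigenvector for $\sigma_{ss}$, whose first two entries have opposite signs. Hence $y/m\to\sigma_s$ and $\tilde y/m\to\tilde\sigma_s<\sigma_s$. This contradicts $\tilde y>y$. ∎

Define thresholds in $[g_*,1]$ by
$$
g_\uparrow(c)=\sup\{g:\text{the rising orbit is long}\},\qquad g_\downarrow(c)=\inf\{g:\text{the falling orbit is long}\},
$$
with $\sup\emptyset=g_*$ and $\inf\emptyset=1$. By Lemmas 4.4 and 4.5, for $(c,g)\in\mathcal P$:

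- the rising orbit is long, exact or short according as $g<g_\uparrow$, $g=g_\uparrow$ or $g>g_\uparrow$;
- the falling orbit is long, exact or short according as $g>g_\downarrow$, $g=g_\downarrow$ or $g<g_\downarrow$.

Lemma 4.4 and the continuity of $g_*$ then show that both thresholds are continuous on $(v,\infty)$.

### 4.4 The Heteroclinic Cycle

We first give a barrier for the falling orbit. Here $x=\ell-m$.

**Lemma 4.6.** *Let $\Lambda>0$, $\omega=\Lambda/(c+\Lambda)$ and $0<x_0<\ell$. Suppose that*
$$
\inf_{0<x\le x_0}\Big[v^2\omega+\frac{f(g+km+k\omega x,\,m)}{x}\Big]>\Lambda(c+\Lambda).
$$
*Then the falling arc continues up to $x_0$, and $y>\Lambda x$ and $u>\omega x$ on $(0,x_0]$.*

*Proof.* Letting $x\downarrow0$ in the hypothesis gives
$$
(v^2+kA(\ell))\omega+A(\ell)(h'(\ell)-k)>\Lambda(c+\Lambda).
$$
Multiplied by $c+\Lambda$, this says that $P(\Lambda)<0$ at $E_\ell$. Thus $\sigma_u>\Lambda$, and by (4.6) both inequalities hold for small $x$.

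At a first failure, either $y=\Lambda x$ and $u\ge\omega x$, or $y>\Lambda x$ and $u=\omega x$. By (4.5), the first case gives $dy/dx>\Lambda$ and the second gives $du/dx>\omega$. Both are impossible. ∎

**Lemma 4.7.** *If $k\sinh(\ell/4)>90c^2$, the falling orbit is long.*

*Proof.* By (2.2) and $h'(\ell)>k$, we have $1-g=1-h(\ell)+k\ell\le k\ell/2$. The convex function $h(m)-g-km$ equals $1-g$ at $0$ and vanishes at $\ell$, so it is at most $kx/2$. Consequently,
$$
f(g+km+ku,m)\ge k(u-x/2)\sinh m\qquad\text{whenever }u\ge x/2.
$$
Lemma 4.6 therefore applies with $\Lambda=5c$, $\omega=5/6$ and $x_0=3\ell/4$.

Beyond $x_0$, as long as $u\ge x/2$ we have $dy/dx\ge-c$, and so $y\ge7c\ell/2>cx$. Hence $du/dx>1/2$ whenever $u=x/2$. The inequality $u\ge x/2$ thus persists up to $x=\ell$, where $y\geq 7c\ell/2$. ∎

**Proposition 4.8.** *The following hold.*

*(a) For every $c>v$, $g_\uparrow<1$.*

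*(b) If $c^2-v^2<kA(\ell_*)$, then $g_\uparrow>g_*$.*

*(c) If $c^2-v^2\ge kA(\ell_*)$, then $g_\downarrow>g_*$.*

*(d) The function $\Delta=g_\downarrow-g_\uparrow$ is negative for $c$ close to $v$ and positive for large $c$.*

*Proof.* (a) Fix $a\in(0,\ell_*)$ so small that $v^2+kf_\rho\le c^2$ whenever $0\le m\le a$ and $\rho\le1+ka$. For $g=1$ we have $V(a)>0$, so the same holds for $g$ near $1$. If the rising arc reached $m=a$, Lemma 4.2(c) would give $V(a)<0$. It is therefore short for such $g$.

(b) At $g=g_*$ we have $f_0\le0$ on $[0,\infty)$, and $\ell_*$ is the only positive zero. By Lemma 4.2(a), $y$ cannot vanish on the orbit rising from $E_0$. By Lemma 4.2(b), this orbit cannot converge to $E_{\ell_*}$. It therefore crosses $m=\ell_*$ with $y>0$. Since $\ell\to\ell_*$ as $g\downarrow g_*$, the rising orbit is long for $g$ near $g_*$.

(c) If the falling orbit is not short, Lemmas 4.1 and 4.2(c) give
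$$
-V(\ell)<\tfrac12\ell^2\,\big(v^2+kA(\ell)-c^2\big)_+.
$$
As $g\downarrow g_*$, the left side has a positive limit and the right side tends to $0$. So the falling orbit is short for $g$ near $g_*$.

(d) As $c\downarrow v$ we have $\ell_*\to\infty$. For $c$ close to $v$, Lemma 4.7 applies to every $g$, so $g_\downarrow=g_*$. Part (b) gives $g_\uparrow>g_*$.

As $c\to\infty$, $\ell\to0$ uniformly in $g$. For large $c$ we thus have $v^2+kA(\ell)\le c^2$ for all $g$. The quantity $V(\ell)$ is continuous in $g$, negative near $g_*$ and positive near $1$. Choose $g$ with $V(\ell)=0$. By Lemma 4.2(c), both orbits are short, so $g_\uparrow<g<g_\downarrow$. ∎

**Proposition 4.9.** *The map $(c,\rho_g,\rho_\ell,m_\ell)\mapsto c$ is a bijection from the coexistence states onto the zeros of $\Delta$. For each state, $(c,\rho_g)\in\mathcal P$, $m_\ell=\ell$, $\rho_\ell=h(\ell)$, and the interfaces are the two exact orbits. Along them $m<\rho$.*

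*Proof.* Let $\Delta(c)=0$. By Proposition 4.8(a)–(c), the common threshold $g$ lies in $(g_*,1)$, so both orbits are exact. It remains to check that they lie in the physical region. The function $\rho-m$ has the positive limits $g$ and $h(\ell)-\ell$, and it satisfies
$$
(\rho-m)''+(c+v)(\rho-m)'=f(\rho,m).
$$
At a non-positive minimum the left side would be non-negative. The right side would be negative, since $\rho\le m<h(m)$ there. Hence $\rho>m$, and we have a coexistence state.

Conversely, take a coexistence state. Its end states are zeros of $f$, so $\rho_\ell=h(m_\ell)$. Integrating the density equation gives $c(\rho_\ell-\rho_g)=vm_\ell$, so $c>0$. The back and front are therefore monotone arcs of (4.1) with $g=\rho_g$.

Suppose $f_0<0$ on $(0,m_\ell)$. Lemma 4.2(b), applied to the back, gives $c^2-v^2\ge kA(m_\ell)$. Lemmas 4.1 and 4.2(c), applied to the front, then give $V(m_\ell)>0$, a contradiction. So $f_0$ is not negative throughout $(0,m_\ell)$. In particular $k<1$, since otherwise $h(m)-km$ would be strictly decreasing.

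Suppose next that $g\ge1$. Then $f_0>0$ on $(0,m_\ell)$, by convexity of $h$. Along the back, $b\to0$ as $z\to-\infty$. By (4.3), $y+cu$ is decreasing near $-\infty$. But it is positive and tends to $0$ there, a contradiction.

Hence $c>v$, $g<1$, and $m_\ell$ is the larger of two distinct roots of $h(m)=g+km$. This means that $(c,g)\in\mathcal P$ and $m_\ell=\ell$. Both orbits are exact, so $g=g_\uparrow(c)=g_\downarrow(c)$. ∎

By Proposition 4.8(d) and the continuity of $\Delta$, a coexistence state exists. Finiteness is proved in Section 5.2.

### 4.5 Binodals and Spinodals

Call a homogeneous state *linearly stable* if all its Fourier modes of non-zero wave number decay. The following computation recovers the spinodals of [KEBT18].

**Lemma 4.10.** *The gas $(\rho,0)$ is linearly stable if and only if $\rho\le1$. The liquid $(h(a),a)$ is linearly stable if and only if $a\ge m_s$.*

*Proof.* Put $\alpha=-f_m$. The growth rates at wave number $\xi$ solve
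$$
\sigma^2+(2\xi^2+\alpha)\sigma+\xi^2(\xi^2+\alpha+v^2)+i\xi vf_\rho=0.
$$
If $\alpha<0$, their sum is positive for small $\xi$. If $\alpha\ge0$ and $\xi\ne0$, the quadratic formula shows that both have negative real part exactly when
$$
(2\xi^2+\alpha)^2(\xi^2+\alpha+v^2)>v^2f_\rho^2.
$$
For the gas, $f_\rho=0$ and $\alpha=(1-\rho)e^{\kappa\rho}$, which proves the first claim. For the liquid, the condition holds for all $\xi\neq0$ exactly when $\alpha^2(\alpha+v^2)\ge v^2f_\rho^2$. With $f_\rho=A(a)$ and $\alpha=A(a)h'(a)$, this is $a\ge m_s$, by (2.3). ∎

*Proof of Theorem 3.1(b).* Proposition 4.9 gives $0<\rho_g<1$, $c>v$, the formula for $c$, and the uniqueness of the interfaces. The density $\rho=g+kw$ is strictly monotone because $w$ is.

Apply Lemma 4.2(c), with $b^*=A(\ell)$, to both interfaces. If $c^2\ge v^2+kA(\ell)$, we obtain both $V(\ell)<0$ and $-V(\ell)<0$. Hence $c^2-v^2<kA(\ell)$. Since $k<h'(\ell)$,
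$$
v^2\big(h'(\ell)^{-2}-1\big)<v^2(k^{-2}-1)=c^2-v^2<kA(\ell)<A(\ell)h'(\ell).
$$
By (2.3), $\ell>m_s$. Thus $\rho_\ell>\rho_s^\ell>1$. ∎

## 5 Traveling Bands

Fix a coexistence state, with parameters $p_0=(c_0,g_0)$, and let $p=(c,g)$ vary near $p_0$. Write $E^0=E_0$ and $E^1=E_\ell$. The heteroclinic cycle at $p_0$ lies in $\{|m|<\rho\}$. Near it the vector field is analytic, and solutions are physical.

### 5.1 Passage Near the Equilibria

Near $E^j$, choose affine coordinates $(s,q)\in\mathbb R^2\times\mathbb R$, analytic in $p$, that diagonalize the linearization. Let $q$ be the unstable coordinate, with $q>0$ on the branch used in Section 4.3. We work in a small box $|s|,|q|\le2\delta$.

We use the stable manifold theorem with parameters in the following form. The local stable manifold is a graph $q=H^j(s,p)$, and the local unstable manifold contains a point $(G^j(p),\delta)$. The functions $H^j$ and $G^j$ are analytic. Solutions that stay in the box for all positive, or all negative, times lie on these manifolds. They depend analytically on their data and on $p$, in the supremum norm.

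The next lemma is the classical boundary value problem of Shilnikov [Shi67, Den89].

**Lemma 5.1.** *For small $\delta$ there are $C,\gamma>0$ with the following property. For $p$ near $p_0$, $|s_0|\le\delta$ and $T>0$, there is a unique solution on $[0,T]$ in the box with $s(0)=s_0$ and $q(T)=\delta$. It depends continuously on $(s_0,T,p)$, and*
$$
|s(z)|+|q(z)|\le C\big(e^{-\gamma z}+e^{-\gamma(T-z)}\big).\tag{5.1}
$$
*As $T\to\infty$, $q(0)\to H^j(s_0,p)$ and $s(T)\to G^j(p)$, uniformly in $s_0$ and $p$.*

*Proof.* Use variation of constants, integrating the equation for $s$ from $0$ and the equation for $q$ from $T$. The nonlinearity vanishes at the origin and has Lipschitz constant $O(\delta)$ on the box. Take $\gamma$ smaller than the moduli of the eigenvalues. The integral operators are then bounded, uniformly in $T$, both in the supremum norm and in the norm with the weight in (5.1). The contraction principle gives existence, uniqueness, continuity and (5.1).

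Let $T\to\infty$ along a sequence on which $s_0$ and $p$ converge. Any limit of the solutions, viewed from $z=0$, stays in the box for all positive times. Any limit viewed from $z=T$ stays in it for all negative times. These limits lie on the local invariant manifolds, which proves the last claim. ∎

Fix $\tau$ so large that, at $p_0$, the flow for time $\tau$ carries each point $(G^j,\delta)$ along the cycle to a point much closer to $E^{1-j}$ than $\delta$. For small $a\in\mathbb R^2$, let $(S^j(a,p),Q^j(a,p))$ be the coordinates near $E^{1-j}$ of the time-$\tau$ image of $(G^j(p)+a,\delta)$. Define the analytic functions
$$
\xi^j(p)=Q^j(0,p)-H^{1-j}\big(S^j(0,p),p\big),\qquad j=0,1.
$$

Suppose the orbit leaving $E^j$ is exact at some $p$ near $p_0$. After time $\tau$, both $m$ and $w$ move monotonically to their limit, and $y$ stays small by (4.2). The orbit therefore remains in the box, so $\xi^j(p)=0$. Thus, near $p_0$, $\xi^0$ vanishes on the graph of $g_\uparrow$ and $\xi^1$ vanishes on the graph of $g_\downarrow$.

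### 5.2 Transversality and Finiteness

**Lemma 5.2.** *For $j=0,1$, we have $\partial_g\xi^j(p_0)\ne0$.*

*Proof.* Suppose the derivative vanishes. Consider the orbit through $(G^j,\delta)$ on $(-\infty,\tau]$, and the orbit through $(S^j,H^{1-j}(S^j,p))$ on $[\tau,\infty)$. Their $g$-derivatives at $p_0$ are bounded and agree at time $\tau$. Together they form a bounded solution of the variational equation on $\mathbb R$.

Let $\varphi$ be its $m$-component. Its $w$-component is then $K*\varphi$, and
$$
\mathcal L\varphi:=\varphi''+c\varphi'+(f_m-v^2)\varphi+(v^2+kf_\rho)K*\varphi=-f_\rho<0.
$$
The coefficients are evaluated along the interface. By translation invariance, $y=|m'|>0$ satisfies $\mathcal Ly=0$.

At $\pm\infty$, the function $f_m+kf_\rho$ tends to $f_0'(0)$ or $f_0'(\ell)$, both of which are negative. Choose $Z,\nu>0$ such that $f_m+kf_\rho\le-\nu$ for $|z|\ge Z$. Put
$$
\psi=\varphi+ty,\qquad t=\max_{[-Z,Z]}(-\varphi/y).
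$$
Then $\mathcal L\psi<0$ on $\mathbb R$. Also $\psi\ge0$ on $[-Z,Z]$, and $\psi$ vanishes at some $z_0$ in this interval.

Suppose $I=\inf\psi<0$. Since $\psi$ is bounded, there are points $z_i$ with $\psi(z_i)\to I$, $\psi'(z_i)\to0$ and $\liminf\psi''(z_i)\ge0$. Eventually $|z_i|>Z$. Using $K*\psi\ge I$, we get $\liminf\mathcal L\psi(z_i)\ge\nu|I|>0$, a contradiction.

So $\psi\ge0$ on $\mathbb R$, and $z_0$ is a global minimum. But then $\mathcal L\psi(z_0)\ge0$, again a contradiction. ∎

By the implicit function theorem, $g_\uparrow$ and $g_\downarrow$ are analytic near $c_0$. Moreover, near $p_0$,
$$
\xi^0=e^0(p)\big(g-g_\uparrow(c)\big),\qquad \xi^1=e^1(p)\big(g-g_\downarrow(c)\big),\tag{5.2}
$$
where $e^0$ and $e^1$ are continuous and non-zero.

*Proof of Theorem 3.1(a).* By Proposition 4.8(d), the zero set of $\Delta$ is a non-empty compact subset of $(v,\infty)$. We have just shown that $\Delta$ is analytic near each zero. The set of non-isolated zeros is therefore both open and closed in $(v,\infty)$, and so is empty. Hence $\Delta$ has finitely many zeros, and Proposition 4.9 completes the proof. ∎

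### 5.3 Closing the Cycle

*Proof of Theorem 3.4.* The function $\Delta$ has finitely many zeros and takes both signs. Choose a zero $c_0$ at which it changes sign. By (5.2), $p_0$ is an isolated zero of $(\xi^0,\xi^1)$, with local degree $\pm1$. Translate the interfaces so that they pass through the points $(G^j(p_0),\delta)$ at $z=0$.

(a) Let $\bar\theta=(\bar\rho-\rho_g)/(\rho_\ell-\rho_g)\in(0,1)$. The unknowns are $(a^0,a^1,p,\theta)$, in a small closed ball of $\mathbb R^7$ centered at $(0,0,p_0,\bar\theta)$. Set
$$
T^1=\theta(L-2\tau),\qquad T^0=(1-\theta)(L-2\tau).
$$
For $j=0,1$, flow for time $\tau$ from $(G^j(p)+a^j,\delta)$. Follow this piece by the solution $(s^{1-j},q^{1-j})$ of Lemma 5.1 near $E^{1-j}$, with $s_0=S^j(a^j,p)$ and duration $T^{1-j}$.

The four pieces have total duration $L$. They form an $L$-periodic solution with mean density $\bar\rho$ provided that, for $j=0,1$,
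$$
Q^j(a^j,p)-q^{1-j}(0)=0,\qquad a^j+G^j(p)-s^j(T^j)=0,\qquad \frac1L\int(g+kw)\,dz-\bar\rho=0.
$$
The integral is taken over the four pieces. These are seven continuous equations in seven unknowns. By Lemma 5.1, as $L\to\infty$ their left sides converge uniformly to
$$
Q^j(a^j,p)-H^{1-j}\big(S^j(a^j,p),p\big),\qquad a^j,\qquad \theta h(\ell(p))+(1-\theta)g-\bar\rho.
$$

This limit map is triangular. Its zeros satisfy first $a^0=a^1=0$, then $\xi^0(p)=\xi^1(p)=0$, and finally an affine equation in $\theta$ with positive slope. On a small ball its only zero is the center, and its degree is $\pm1$. The seven equations therefore have a solution for all large $L$, and these solutions converge to the center of the ball.

Place $z=0$ at the exit from the box around $E^0$, and let $x_L=\tau+T^1$. Then $c_L\to c_0$ and $x_L/L\to\bar\theta$. Continuous dependence gives locally uniform convergence to $U^\uparrow$ around $z=0$, and to $U^\downarrow$ around $z=x_L$. Estimate (5.1) controls the plateaus and makes the convergence uniform. In particular $|m|<\rho$ for large $L$, so $U_L$ is a traveling wave of (2.1).

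(b) Take $T^1=R-\tau$, and omit $\theta$ and the equation for the mean. Replace the passage near $E^0$ by the conditions
$$
a^0=0,\qquad Q^1(a^1,p)=H^0(S^1(a^1,p),p).
$$
They place the two ends of the orbit on the unstable and stable manifolds of $E^0$. The limit map is the previous one without its last component, and the same argument applies. ∎

## 6 Weak and Strong Propulsion

*Proof of Theorem 3.2.* Consider any coexistence state, with $g=\rho_g$ and $\ell=m_\ell$. The letter $C$ denotes positive constants that depend only on $\kappa$. Lemma 4.7 and Theorem 3.1(b) give
$$
k\sinh(\ell/4)\le90c^2,\qquad 0<\Gamma:=c^2-v^2<kA(\ell).\tag{6.1}
$$

(a) By (2.2), $k<h'(\ell)\le2\ell/3$. The first inequality in (6.1) then gives $3k^2/8\le90c^2$, that is, $c^4\ge v^2/240$. Hence $k\to0$.

Since $(h(\ell)-1)/\ell<k$, we have $\ell\le Ck$, and so $\ell\asymp k$ and $A(\ell)\le Ck$. The second inequality in (6.1) gives $c^2(1-k^2)\le Ck^2$, so $c^4\le Cv^2$. Thus $c$, $k$ and $\ell$ are all of order $\sqrt v$, and $\rho_\ell-\rho_g=k\ell\asymp v$.

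(b) Put $\eta=1-k$, $r(m)=h(m)-m$ and $B=A(\ell)$. By (2.3), $\ell>m_s\to\infty$. Since $g=\eta\ell+r(\ell)<1$, we get $\eta\to0$ and $\Gamma\asymp v^2\eta$. By (6.1), $\ell=O(\log v)$.

For $m\ge1$ we have $A(m)\asymp e^{(1+\kappa)m}$, while $r(m)$ and $|r'(m)|$ are of order $me^{-2m}$. Because $\kappa<1$, the product $Ar$ is bounded and integrable on $(0,\infty)$, and tends to $0$ at infinity. On $[0,\ell]$,
$$
g+km-h(m)=\eta(\ell-m)+r(\ell)-r(m)\in[-1,1].
$$
Since $\Phi(s)/s\in[1/e,e]$ for $0<|s|\le1$, it follows that
$$
A(m)\Big(\frac{\eta(\ell-m)}e-e\,r(m)\Big)\le f_0(m)\le A(m)\Big(eg-\frac{r(m)}e\Big).\tag{6.2}
$$

*Step 1: the speed.* Along the back, $b\le\Phi'(1)A(m)$. Fix $C_0\ge\Phi'(1)$ so large that $B\le C_0A(\ell-1)$. If $\Gamma\ge C_0A(2)$, then by (6.1) there is $a\in[2,\ell-1]$ with $C_0A(a)=\Gamma$. Lemma 4.2(c), applied to the back up to the level $a$, gives $V(a)<0$. On the other hand, (6.2) gives $V(a)\ge\eta A(a)/C-C$. Hence $\eta\Gamma\le C$. In every case, therefore,
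$$
\Gamma\le Cv,\qquad \eta\le C/v,\qquad g\le C\ell/v+r(\ell).\tag{6.3}
$$
In particular $c=v+O(1)$.

*Step 2: the slope of the front.* Along the front let $Y=y+cu$ and $M=\max Y$. By (4.3) and (6.2), $Y'\ge-\Gamma u-C$. Multiply by $Y$ and integrate from a maximum point to $+\infty$. Using $\int y=c\int u=\ell$, we get
$$
\tfrac12M^2\le\Gamma M\ell/c+C\ell.
$$
With (6.3), this gives $M\le C\ell$.

*Step 3: a lower bound on $B$.* Lemma 4.2(c) for the front gives
$$
-V(\ell)\le B\ell M/c\le CB\ell^2/v.
$$
By (6.2) and (6.3), $V(\ell)\le CgB-1/C\le CB\ell/v+o(1)-1/C$. Hence $B\ge v/(C\ell^2)$. Since $B\asymp e^{(1+\kappa)\ell}$ and $\kappa<1$, it follows that $v\ell e^{-2\ell}\to0$.

*Step 4: an upper bound on $B$.* Take $\Lambda=C_1\ell$, with a constant $C_1\geq1$ so large that $\Lambda\ge M$, and put $\omega=\Lambda/(c+\Lambda)$. For $0<x=\ell-m\le1$ we have
$$
f_\rho(g+km,m)\ge B/C,\qquad f_0(m)\ge-CB\ell e^{-2\ell}x.
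$$
By convexity of $f$ in $\rho$, the hypothesis of Lemma 4.6 holds with $x_0=1$ as soon as
$$
v^2+kB/C-(c+\Lambda)^2>CB\ell e^{-2\ell}/\omega.
$$
The left side is at least $B/C-Cv\ell$, by (6.3). The right side is $o(B)$, by Step 3. If $B$ exceeded a sufficiently large multiple of $v\ell$, Lemma 4.6 would give $y>\Lambda\ge M$ at $x=1$, which is impossible. Thus $B\le Cv\ell$.

Steps 3 and 4 give $(1+\kappa)\ell=\log v+O(\log\log v)$, and $\rho_\ell=h(\ell)=\ell+o(1)$. Finally, $r(\ell)=o(1/v)$ by Step 3, so (6.3) gives $\rho_g=O(v^{-1}\log v)$. ∎
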